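\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
{\renewcommand\theinnercustomthm{#1}\innercustomthm}
{\endinnercustomthm}

\numberwithin{equation}{section}

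\begin{document}

\title{Singular sets of mappings of integrable distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iwaniec and \v{S}ver\'ak conjectured that a non-constant $W^{1,n}$-mapping with distortion in $L^{n-1}$ is discrete and open. This is known to be false for $n \ge 3$. We show that it is true outside a closed set of zero $(n-1)$-capacity, whose image has zero conformal capacity. The exceptional set thus has Hausdorff dimension at most one, which is optimal. More generally, if only the inner distortion is integrable, then the exceptional set is $\cH^{n-1}$-null and the Jacobian is positive almost everywhere. No bound on the multiplicity is assumed. We also construct a non-constant locally Lipschitz mapping which has distortion in $L^p_\loc$ for all $p < n-1$ and vanishes on an open set.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega \subset \R^n$ be a domain, $n \ge 2$. A mapping $f \in W^{1,n}_\loc(\Omega, \R^n)$ is of \emph{finite distortion} if its Jacobian $J_f = \det Df$ is non-negative almost everywhere (a.e.), and $Df = 0$ a.e.\ in the set where $J_f = 0$. Its \emph{outer} and \emph{inner distortion functions} are
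\[
	K_O(x, f) = \frac{\abs{Df(x)}^n}{J_f(x)}
	\qquad \text{and} \qquad
	K_I(x, f) = \abs{Df(x)^{-1}}^n J_f(x)
\]
where $J_f(x) > 0$, and both are set to $1$ elsewhere. We use the operator norm for matrices, so that
\begin{equation}\label{eq:comparison}
	K_I \le K_O^{n-1} \qquad \text{and} \qquad K_O \le K_I^{n-1}.
\end{equation}
Such a mapping has a continuous representative \cite{VG}, which we always use.

By a theorem of Reshetnyak \cite{Re}, a non-constant $f$ with bounded $K_O$ is \emph{discrete} and \emph{open}: its fibers $f^{-1}\{y\}$ consist of isolated points, and it takes open sets to open sets. In nonlinear elasticity one typically has only integral bounds on the distortion. Here an example of Ball \cite{Ba} shows that a segment can be collapsed to a point while $K_O \in L^p_\loc$ for all $p < n-1$. Iwaniec and \v{S}ver\'ak \cite{IS} extended Reshetnyak's theorem to planar mappings with $K_O \in L^1_\loc$, and conjectured that $K_O \in L^{n-1}_\loc$ suffices in every dimension. A stronger conjecture, with the hypothesis $K_I \in L^1_\loc$, appears in the book of Iwaniec and Martin \cite{IM}.

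Following work of Heinonen and Koskela \cite{HeiK}, Villamor and Manfredi \cite{VM} proved discreteness and openness for $K_O \in L^p_\loc$ with $p > n-1$. The endpoint $p = n-1$ is also admissible if the components of the fibers are compact, or if the multiplicity of $f$ is essentially bounded; see \cite{HM, HK}, and \cite{Ra, KOR} for results on the inner distortion. However, Hencl and Rajala \cite{HR} disproved both conjectures for $n \ge 3$, by collapsing a segment with $K_O \in L^{n-1}$. A recent account of the subject is given in \cite{KOZ}.

This leaves open how much of the conjectures is true. We define the \emph{singular set} $S_f$ as the set of points of $\Omega$ that have no neighborhood in which $f$ is discrete and open. It is relatively closed in $\Omega$, and our question is how large it can be. The earlier arguments estimate one fiber at a time, whereas $S_f$ might meet uncountably many fibers. To our knowledge, it has not even been known whether $S_f$ has measure zero when $K_O \in L^{n-1}_\loc$. We give the following answer, in which $\capa_s$ denotes the Sobolev $s$-capacity and $\dim_\cH$ the Hausdorff dimension.

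\begin{thm}\label{thm:endpoint}
	Let $f \in W^{1,n}_\loc(\Omega, \R^n)$, $n \ge 3$, be a non-constant mapping of finite distortion with $K_O \in L^{n-1}_\loc(\Omega)$. Then
	\[
		\capa_{n-1}(S_f) = 0 \qquad \text{and} \qquad \capa_n(f(S_f)) = 0.
	\]
	Moreover, either $S_f$ is empty or $\dim_\cH S_f = 1$.
\end{thm}

Thus, in terms of dimension, the whole singular set is never larger than the single segment of Hencl and Rajala.

\subsection{Integrable inner distortion}

Theorem \ref{thm:endpoint} is a special case of our main result, which also covers the setting of Iwaniec and Martin. Note that by \eqref{eq:comparison}, the hypothesis on $K_O$ below is automatic for $p = 1/(n-1)$.

\begin{thm}\label{thm:main}
	Let $f \in W^{1,n}_\loc(\Omega, \R^n)$, $n \ge 2$, be a non-constant mapping of finite distortion. Suppose that $K_I \in L^1_\loc(\Omega)$ and $K_O \in L^p_\loc(\Omega)$, where $1/(n-1) \le p < \infty$. Then the following hold.
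	\begin{itemize}
		\item[(a)] $S_f$ is the union of the non-compact components of the fibers of $f$.
		\item[(b)] $\capa_n(f(S_f)) = 0$.
		\item[(c)] $\capa_q(S_f) = 0$, where $q = np/(p+1)$.
	\end{itemize}
	In particular, $\dim_\cH S_f \le n/(p+1)$ and $\cH^{n-1}(S_f) = 0$.
\end{thm}

Part (a) is essentially known \cite{Ra, KOR}; the new parts are (b) and (c). By (a), a non-empty $S_f$ has positive length. Hence, the theorems of Iwaniec--\v{S}ver\'ak and Villamor--Manfredi are included. The number $n/(p+1)$ is familiar as a bound for the dimension of a single fiber under a multiplicity bound; see \cite{HK} and \cite[Theorem 1.1]{KO}.

A second classical property of non-constant mappings of bounded distortion is that $J_f > 0$ a.e. Koskela and Mal\'y \cite{KM} proved this for $K_O \in L^{1/(n-1)}$, provided that the multiplicity is essentially bounded. For integrable inner distortion we can remove this proviso.

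\begin{cor}\label{cor:jacobian}
	Let $f \in W^{1,n}_\loc(\Omega, \R^n)$ be a non-constant mapping of finite distortion with $K_I \in L^1_\loc(\Omega)$. Then $J_f > 0$ a.e., and $f$ satisfies the Lusin $(N^{-1})$-condition, that is, preimages of null sets are null. Moreover, $f$ is a local homeomorphism outside a relatively closed set of measure zero.
\end{cor}

\subsection{Examples with large singular sets}

A variant of the example of Hencl and Rajala, whose result is the case $k = 1$ below, shows that the dimension bound is attained whenever it is an integer between $1$ and $n-2$.

\begin{prop}\label{prop:flat}
	Let $k \in \{1, \dots, n-2\}$ and $p = (n-k)/k$, so that $n/(p+1) = k$. There is a Lipschitz mapping $f$ of finite distortion on $\B^{n-k}(0, 1/e) \times (-1,1)^k$ with $K_I \in L^1$, $K_O \in L^p$, and $S_f = \{0\} \times (-1,1)^k$.
\end{prop}

We do not know whether the bound is attained for the other $p \in [1/(n-1), n-1]$.

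If the condition $K_I \in L^1_\loc$ is dropped, the formula $n/(p+1)$ might suggest that singular sets grow gradually as $p$ decreases from $n-1$. Instead, all control of their size is lost at once.

\begin{thm}\label{thm:cylinder}
	Let $n \ge 2$, and let $E$ be a non-empty closed proper subset of $\R^{n-1}$. There is a locally Lipschitz mapping $f \colon \R^n \to \R^n$ of finite distortion with the following properties.
	\begin{itemize}
		\item $K_O \in L^p_\loc(\R^n)$ for all $p < n-1$, and $K_I \in L^s_\loc(\R^n)$ for all $s < 1$.
		\item $S_f = f^{-1}\{0\} = E \times \R$.
	\end{itemize}
\end{thm}

For instance, $f$ may vanish on a half-space. Consequently, neither Theorem \ref{thm:endpoint} nor Corollary \ref{cor:jacobian} holds with a smaller exponent, and the multiplicity bound cannot be omitted from the theorem of Koskela and Mal\'y for any $p < n-1$. For $n \ge 3$, the complete picture for the outer distortion is as follows.
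\[
\begin{array}{c|ccc}
	K_O \in L^p_\loc & p < n-1 & p = n-1 & p > n-1 \\ \hline
	\text{largest } \dim_\cH S_f & n & 1 & S_f = \emptyset
\end{array}
\]

\subsection{Idea of the proofs}

Rather than bounding the multiplicity of $f$, we treat it as a Sobolev function. Let $\eta$ be a cutoff function equal to $1$ on $U \Subset \Omega$, and let $f_*$ denote summation over fibers. Up to a regularization, the proof of Theorem \ref{thm:main} follows the diagram
\[
	C_c^\infty(\Omega)
	\xrightarrow{\ \eta \,\mapsto\, w = (f_* \eta^n)^{1/n}\ }
	W^{1,n}(\R^n)
	\xrightarrow{\ w \,\mapsto\, \log(1+w) \circ f\ }
	W^{1,q}(U).
\]
The first arrow uses $K_I \in L^1_\loc$. The second uses $K_O \in L^p_\loc$, and the change of variables in it produces the unbounded weight $w^n$. This weight is cancelled by the derivative of the logarithm. We then show that the averages of $w$ blow up at the images of singular points, which gives both capacity estimates.

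The push-forward of functions is a standard tool for quasiregular mappings \cite[Chapter 14]{HKM}. Kangasniemi and Onninen \cite{KO} push differential forms forward to the conformally invariant Sobolev spaces, and pull them back, under monotone mappings of integrable distortion. Our Lemmas \ref{lem:push} and \ref{lem:pull} are versions of their estimates for functions and mappings of unbounded multiplicity. Closely related uses of the inner distortion, and of the multiplicity on spheres, occur in \cite{OZ, Ra, KOR}. The logarithm plays the role of the iterated logarithm in \cite{VM}.

For Theorem \ref{thm:cylinder}, we start from a map of bounded distortion that has many poles, but decays rapidly towards $E \times \R$ away from them. The poles are arranged along parallel lines. We then push them out of the domain through thin tubes, at a cost which is summable when $p < n-1$.

\section{Push-forward and pull-back}\label{sect:prelim}

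For $1 \le s \le n$ and $F \subset \R^n$, we let $\capa_s(F)$ be the infimum of $\norm{u}_{W^{1,s}}^s = \int (\abs{u}^s + \abs{\nabla u}^s)$ over all $u \in W^{1,s}(\R^n)$ with $u \ge 1$ a.e.\ in a neighborhood of $F$. This is an outer measure, and points have zero $n$-capacity. If $\capa_s(F) = 0$, then $\dim_\cH F \le n-s$, and for $s = 1$ we even have $\cH^{n-1}(F) = 0$; see \cite[Sections 4.7 and 5.6]{EG} and \cite[Chapter 2]{HKM}.

Throughout Sections \ref{sect:prelim}--\ref{sect:singular}, $f$, $p$ and $q$ are as in Theorem \ref{thm:main}. Note that $1 \le q < n$ and $n - q = n/(p+1)$.

We recall that $f$ is differentiable a.e.\ and maps null sets to null sets \cite[Corollary 2.25 and Theorem 4.5]{HKbook}. Therefore the area formula
\begin{equation}\label{eq:area}
	\int_\Omega u J_f = \int_{\R^n} f_* u,
	\qquad \text{where } f_* u(y) = \sum_{x \in f^{-1}\{y\}} u(x),
\end{equation}
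holds whenever $u$ is a Borel function with $u \ge 0$ or $u J_f \in L^1(\Omega)$. We need two of its consequences. First,
\begin{equation}\label{eq:null}
	J_f = 0 \text{ and } Df = 0 \text{ a.e.\ in } f^{-1}(Y), \quad \text{if } \abs{Y} = 0.
\end{equation}
Second, let $U \Subset \Omega$ be open. For a.e.\ $y$, the set $f^{-1}\{y\} \cap U$ is finite and consists of points of differentiability with $J_f > 0$. Each such point has local index one, so the topological degree satisfies
\begin{equation}\label{eq:degree}
	\deg(f, y, U) = \#(f^{-1}\{y\} \cap U) \quad \text{for a.e.\ } y \notin f(\partial U).
\end{equation}

We also use the identity
\begin{equation}\label{eq:piola}
	\int_\Omega \varphi \, ((\dive V) \circ f) \, J_f
	= - \int_\Omega \langle \nabla \varphi, (\adj Df)(V \circ f) \rangle
\end{equation}
for $\varphi \in C_c^\infty(\Omega)$ and $V \in C_c^\infty(\R^n, \R^n)$. For smooth maps it says that $d$ commutes with the pull-back of $(n-1)$-forms, and it extends to $f$ by mollification.

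We begin with the push-forward. For non-negative $\eta \in C_c^\infty(\Omega)$, we denote
\[
	w_\eta = (f_* \eta^n)^{1/n} \colon \R^n \to [0, \infty].
\]

\begin{lemma}\label{lem:push}
	We have $w_\eta \in W^{1,n}(\R^n)$ and
	\[
		\int_{\R^n} \abs{\nabla w_\eta}^n \le \int_\Omega \abs{\nabla \eta}^n K_I.
	\]
\end{lemma}
\begin{proof}
	Let $u = f_* \eta^n$, which is integrable by \eqref{eq:area}. Set $X = (Df^{-1})^T \nabla \eta$ where $J_f > 0$, and $X = 0$ elsewhere. Since $f$ has finite distortion, we have $J_f X = (\adj Df)^T \nabla \eta$ a.e., and this field is integrable. By \eqref{eq:area} and \eqref{eq:piola}, for all $V \in C_c^\infty(\R^n, \R^n)$,
	\[
		\int_{\R^n} u \dive V
		= - \int_\Omega \langle n \eta^{n-1} X, V \circ f \rangle J_f
		= - \int_{\R^n} \langle f_*(n \eta^{n-1} X), V \rangle.
	\]
	Hence $u \in W^{1,1}(\R^n)$ and $\nabla u = f_*(n \eta^{n-1} X)$. H\"older's inequality on each fiber gives
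	\[
		\abs{\nabla u} \le n u^{\frac{n-1}{n}} (f_* \abs{X}^n)^{\frac1n}.
	\]
	Thus the functions $(u + \delta)^{1/n} - \delta^{1/n}$, $\delta > 0$, have gradients bounded by $(f_* \abs{X}^n)^{1/n}$. They converge to $w_\eta$ in $L^n$ as $\delta \to 0$. The claim follows, since
	\[
		\int_{\R^n} f_* \abs{X}^n = \int_\Omega \abs{X}^n J_f \le \int_\Omega \abs{\nabla \eta}^n K_I. \qedhere
	\]
\end{proof}

The same function $w_\eta$ appears as a weight in the estimate for the pull-back.

\begin{lemma}\label{lem:pull}
	Suppose that $\eta = 1$ on an open set $U \Subset \Omega$. Then for all $\psi \in C^1(\R^n)$,
	\[
		\norm{\nabla(\psi \circ f)}_{L^q(U)} \le \norm{K_O}_{L^p(U)}^{1/n} \, \norm{w_\eta \nabla \psi}_{L^n(\R^n)}.
	\]
\end{lemma}
\begin{proof}
	We have $\abs{\nabla(\psi \circ f)} \le K_O^{1/n} (\abs{\nabla \psi} \circ f) J_f^{1/n}$ a.e., and $1/q = 1/(np) + 1/n$. It remains to apply H\"older's inequality, and to note that by \eqref{eq:area},
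	\[
		\int_U (\abs{\nabla \psi}^n \circ f) J_f \le \int_\Omega \eta^n (\abs{\nabla \psi}^n \circ f) J_f = \int_{\R^n} \abs{\nabla \psi}^n w_\eta^n. \qedhere
	\]
\end{proof}

\section{Preimages of sets of zero capacity}

Given $v \in W^{1,n}(\R^n)$ and $\rho > 0$, we let $v^\rho(y)$ be the mean value of $v$ over $\B^n(y, \rho)$. Then $v^\rho \in C^1(\R^n)$, the map $v \mapsto v^\rho$ does not increase the $L^n$-norm of $v$ or of $\nabla v$, and
\begin{equation}\label{eq:averages}
	\norm{\nabla v^\rho}_\infty \le C(n) \rho^{-1} \norm{\nabla v}_n,
	\qquad
	\norm{v - v^\rho}_n \le \rho \norm{\nabla v}_n.
\end{equation}
The powers of $\rho$ in \eqref{eq:averages} cancel because the exponent is $n$. This is what allows us to combine the two lemmas of the previous section.

\begin{prop}\label{prop:preimage}
	If $Y \subset \R^n$ is compact and $\capa_n(Y) = 0$, then $\capa_q(f^{-1}(Y)) = 0$.
\end{prop}
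\begin{proof}
	It suffices to show that $\capa_q(F) = 0$ for every non-empty compact $F \subset f^{-1}(Y)$. Choose a smooth domain $U \Subset \Omega$ which contains $F$ and on which $f$ is non-constant. Let $w = w_\eta$, where $\eta = 1$ on $U$.

	Select non-negative $u_i \in W^{1,n}(\R^n)$ with $\norm{u_i}_{W^{1,n}} \le 2^{-i}$ and $u_i \ge 1$ a.e.\ near $Y$, and put $v = w + \sum_i u_i$. By Lemma \ref{lem:push} we have $v \in W^{1,n}(\R^n)$. Since $Y$ is compact, $\min_Y v^\rho \to \infty$ as $\rho \to 0$. Hence, the continuous functions
	\[
		h_\rho = \log(1 + v^\rho) \circ f
	\]
	satisfy $\min_F h_\rho \to \infty$.

	We claim that they are bounded in $W^{1,q}(U)$. From $w \le v \le v^\rho + \abs{v - v^\rho}$ we get $w/(1 + v^\rho) \le 1 + \abs{v - v^\rho}$. Therefore \eqref{eq:averages} yields
	\[
		\norm{w \nabla \log(1 + v^\rho)}_n
		\le \norm{\nabla v^\rho}_n + \norm{\nabla v^\rho}_\infty \norm{v - v^\rho}_n
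		\le \norm{\nabla v}_n + C(n) \norm{\nabla v}_n^2.
	\]
	By Lemma \ref{lem:pull}, the gradients $\nabla h_\rho$ are bounded in $L^q(U)$.

	Next, the Hardy--Littlewood maximal function $Mv$ is finite a.e. As $f$ is non-constant on $U$, the set $\{x \in U : J_f(x) > 0\}$ has positive measure, and by \eqref{eq:null} the function $(Mv) \circ f$ is finite a.e.\ in this set. Thus $(Mv) \circ f \le \lambda$ on a subset of $U$ of positive measure, for some $\lambda < \infty$. On this subset, $0 \le h_\rho \le \log(1 + \lambda)$ for all $\rho$. The claim now follows from the Poincar\'e inequality in $U$.

	Finally, let $\xi \in C_c^\infty(U)$ equal $1$ near $F$. For small $\rho$, the functions $2 \xi h_\rho / \min_F h_\rho$ are admissible for $\capa_q(F)$, and they tend to zero in $W^{1,q}(\R^n)$.
\end{proof}

Taking $Y$ to be a point, we obtain unique continuation.

\begin{cor}\label{cor:unique}
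	The mapping $f$ is non-constant on every ball in $\Omega$.
\end{cor}

\section{Proof of the bounds on the singular set}\label{sect:singular}

We first show that $f$ is open in a measure theoretic sense at every point, singular or not. Here $2B$ is the open ball with the same center as $B$ and twice the radius.

\begin{lemma}\label{lem:density}
	Let $B$ be an open ball with $2B \Subset \Omega$. Then
	\[
		\lim_{\rho \to 0} \, \sup_{y \in f(B)} \rho^{-n} \abs{\B^n(y, \rho) \setminus f(2B)} = 0.
	\]
\end{lemma}
\begin{proof}
	Let $w = w_\eta$, where $\eta \in C_c^\infty(2B)$ and $\eta = 1$ on $B$. Then $w \ge 1$ on $f(B)$, and $w = 0$ outside $f(2B)$. By Corollary \ref{cor:unique}, $\diam f(B) > 0$. Fix $y \in f(B)$ and $0 < \rho < \diam f(B)/2$, and denote $\Sigma_r = \partial \B^n(y, r)$.

	We start by checking that the Borel set
	\[
		R = \{ r \in (0, \rho) : \cH^{n-1}(\Sigma_r \cap f(B)) = 0 \}
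	\]
	has measure zero. Let $h = \abs{f - y}$ on $B$. The set $f(B) \cap \bigcup_{r \in R} \Sigma_r$ is null, so $\nabla h = 0$ a.e.\ in $h^{-1}(R)$ by \eqref{eq:null}. If $\Lambda(t) = \abs{R \cap [0,t]}$, then the chain rule gives $\nabla(\Lambda \circ h) = (\chi_R \circ h) \nabla h = 0$ a.e., and $\Lambda \circ h$ is constant on $B$. Since $h$ takes all values in $[0, \rho]$, we get $\abs{R} = \Lambda(\rho) = \Lambda(0) = 0$.

	By the Sobolev embedding on $(n-1)$-dimensional spheres, for a.e.\ $r$ the function $w$ agrees $\cH^{n-1}$-a.e.\ on $\Sigma_r$ with a continuous function $w_r$, and
	\[
		\bigl(\osc_{\Sigma_r} w_r\bigr)^n \le C(n) \, r \int_{\Sigma_r} \abs{\nabla w}^n.
	\]
	If such an $r \in (0, \rho)$ is not in $R$, then $\max w_r \ge 1$. If also $\cH^{n-1}(\Sigma_r \setminus f(2B)) > 0$, then $\min w_r = 0$, and the oscillation is at least $1$. It follows that
	\[
		\cH^{n-1}(\Sigma_r \setminus f(2B)) \le C(n) \, r^n \int_{\Sigma_r} \abs{\nabla w}^n
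		\quad \text{for a.e.\ } r \in (0, \rho).
	\]
	Integration in $r$ gives
	\[
		\rho^{-n} \abs{\B^n(y, \rho) \setminus f(2B)} \le C(n) \int_{\B^n(y, \rho)} \abs{\nabla w}^n.
	\]
	The right hand side tends to zero uniformly in $y$, as $\abs{\nabla w}^n$ is integrable.
\end{proof}

This gives a short proof of the criterion behind part (a); compare \cite{Ra, KOR}.

\begin{lemma}\label{lem:regular}
	Let $x \in U \Subset \Omega$ with $U$ open and $f(x) \notin f(\partial U)$, and let $m = \deg(f, f(x), U)$. Then $f$ is open and at most $m$-to-one in a neighborhood of $x$.
\end{lemma}
\begin{proof}
	Let $D$ be an open ball centered at $f(x)$ and disjoint from $f(\partial U)$, and let $U' = U \cap f^{-1}(D)$. By \eqref{eq:degree}, a.e.\ point of $D$ has exactly $m$ preimages in $U$. Suppose that some $y \in D$ has $m+1$ preimages in $U$. Center balls $B_i$ at them so that the balls $2B_i \Subset U$ are disjoint. By Lemma \ref{lem:density}, the set $\bigcap_i f(2B_i)$ has density one at $y$. All its points have at least $m+1$ preimages in $U$, a contradiction. Hence $f$ is at most $m$-to-one in $U'$.

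	Now let $x' \in U'$. For every small enough ball $B$ centered at $x'$, we have $f(x') \notin f(\partial (2B))$. The degree $\deg(f, \cdot, 2B)$ is then constant near $f(x')$, and this constant is positive by \eqref{eq:degree} and Lemma \ref{lem:density}. Thus $f(2B)$ is a neighborhood of $f(x')$, and $f$ is open in $U'$.
\end{proof}

We are now ready for the main result, which we state again.

\begin{customthm}{\ref{thm:main}}
	Let $f \in W^{1,n}_\loc(\Omega, \R^n)$, $n \ge 2$, be a non-constant mapping of finite distortion. Suppose that $K_I \in L^1_\loc(\Omega)$ and $K_O \in L^p_\loc(\Omega)$, where $1/(n-1) \le p < \infty$. Then the following hold.
	\begin{itemize}
		\item[(a)] $S_f$ is the union of the non-compact components of the fibers of $f$.
		\item[(b)] $\capa_n(f(S_f)) = 0$.
		\item[(c)] $\capa_q(S_f) = 0$, where $q = np/(p+1)$.
	\end{itemize}
	In particular, $\dim_\cH S_f \le n/(p+1)$ and $\cH^{n-1}(S_f) = 0$.
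\end{customthm}
\begin{proof}
	Let $C_x$ be the component of $x$ in $f^{-1}\{f(x)\}$. If $C_x$ is not compact, then $x$ is not isolated in its fiber, so $x \in S_f$. If $C_x$ is compact, then it lies in a compact relatively open subset of the fiber, since the fiber is locally compact. A small neighborhood $U$ of this subset satisfies the assumptions of Lemma \ref{lem:regular}, and so $x \notin S_f$. This proves (a).

	Next, let $F \subset S_f$ be compact. We show that $\capa_n(f(F)) = 0$. Choose $\delta > 0$ with $U = \{x : \dist(x, F) < 2\delta\} \Subset \Omega$, and let $w = w_\eta$, where $\eta = 1$ on $U$. Fix a positive integer $k$. Cover the set $\{x : \dist(x, F) \le \delta\}$ by a finite family $\mathcal{B}$ of open balls of radius $\delta/(8k)$ centered in this set.

	Let $x \in F$ and $y = f(x)$. The set $C_x$ is connected, closed in $\Omega$ and non-compact. It therefore contains points $x_1, \dots, x_k$ with $\abs{x_i - x} = i\delta/k$. Choose $B_i \in \mathcal{B}$ containing $x_i$. The balls $2B_i \subset \B^n(x_i, 3\delta/(8k))$ are disjoint and contained in $U$. Hence
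	\[
		w^n \ge k \quad \text{on } f(2B_1) \cap \dots \cap f(2B_k).
	\]
	Since $y \in f(B_i)$ for all $i$ and $\mathcal{B}$ is finite, Lemma \ref{lem:density} provides a radius $\rho > 0$, independent of $x$, for which this intersection fills at least half of $\B^n(y, \rho)$. It follows that the mean values $w^\rho$ satisfy $w^\rho \ge k^{1/n}/2$ on $f(F)$. The function $4 k^{-1/n} w^\rho$ is thus admissible for $f(F)$, and
	\[
		\capa_n(f(F)) \le 4^n k^{-1} \norm{w}_{W^{1,n}}^n.
	\]
	As $w$ does not depend on $k$, we conclude that $\capa_n(f(F)) = 0$.

	Proposition \ref{prop:preimage} with $Y = f(F)$ now gives $\capa_q(F) = 0$. Since $S_f$ is a countable union of compact sets, (b) and (c) follow. The dimension bound is a consequence of (c). Finally, by \eqref{eq:comparison} we may always apply (c) with $p = 1/(n-1)$ and $q = 1$, which yields $\cH^{n-1}(S_f) = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:endpoint}]
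	By \eqref{eq:comparison}, Theorem \ref{thm:main} applies with $p = q = n-1$. If $S_f \ne \emptyset$, then by (a) it contains a connected set with more than one point, so $\dim_\cH S_f \ge 1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:jacobian}]
	We use the theorem of Koskela and Mal\'y \cite{KM}, in the form given in \cite[Theorem 4.13]{HKbook}: a continuous non-constant mapping of finite distortion on a domain, with integrable $K_O^{1/(n-1)}$ and essentially bounded multiplicity, has $J_f > 0$ a.e. By \eqref{eq:comparison}, Corollary \ref{cor:unique} and Lemma \ref{lem:regular}, it applies in a small ball around each point of $\Omega \setminus S_f$. Since $\abs{S_f} = 0$, we get $J_f > 0$ a.e.\ in $\Omega$. The $(N^{-1})$-condition then follows from \eqref{eq:null}.

	If $f$ is differentiable at $x$ and $J_f(x) > 0$, then Lemma \ref{lem:regular} applies with a small ball $U$ and $m = 1$. Hence, the open set where $f$ is a local homeomorphism has full measure.
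\end{proof}

\section{The example with a flat singular set}

In the remaining two sections, $a \approx b$ means that $a/b$ lies between two positive constants depending only on $n$.

\begin{proof}[Proof of Proposition \ref{prop:flat}]
	We use the classical construction of Alexander \cite{Al}. Take the barycentric subdivision of a smooth triangulation of the closed oriented manifold $\Sph^{n-k-1} \times (\R/\Z)^k$, and map its top-dimensional simplices alternately onto the two hemispheres of $\Sph^{n-1}$ by compatible bilipschitz maps. This lifts to a Lipschitz map $G \colon \Sph^{n-k-1} \times \R^k \to \Sph^{n-1}$ whose Jacobian has a constant sign, and whose differential has all singular values $\approx 1$ a.e.

	For $z \in \B^{n-k}(0, 1/e)$ and $t \in (-1,1)^k$, write $r = \abs{z}$ and $s = \log(1/r)$. We define
	\[
		f(z, t) = r \, G(z/r, st) \quad \text{if } z \ne 0, \qquad f(0, t) = 0.
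	\]
	For $z \ne 0$, this is the composition of the maps
	\[
		(z,t) \mapsto (\log r, z/r, st)
		\qquad \text{and} \qquad
		(\sigma, \omega, \tau) \mapsto e^\sigma G(\omega, \tau).
	\]
	In orthonormal frames, the differential of the first map is diagonal with $n-k$ entries $1/r$ and $k$ entries $s$, followed by the bounded shear $(\sigma, \omega, \tau) \mapsto (\sigma, \omega, \tau - \sigma t)$. The singular values of the second map are all $\approx e^\sigma = r$. Hence $Df$ has $n-k$ singular values $\approx 1$ and $k$ singular values $\approx rs \le 1$. After a reflection of $G$ if necessary, $J_f > 0$ a.e.

	It follows that $f$ is Lipschitz, and that
	\[
		K_I \approx K_O^{(n-k)/k} \approx (rs)^{-(n-k)}.
	\]
	This is integrable, because $n - k \ge 2$ and
	\[
		\int_0^{1/e} (rs)^{-(n-k)} r^{n-k-1} \, dr = \int_1^\infty s^{-(n-k)} \, ds.
	\]
	The set $\{z = 0\}$ is a fiber of $f$ without isolated points. Outside it the distortion is locally bounded, so Reshetnyak's theorem gives $S_f = \{z = 0\}$.
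\end{proof}

\section{The example vanishing on a cylinder}

It remains to construct the mapping in the following theorem.

\begin{customthm}{\ref{thm:cylinder}}
	Let $n \ge 2$, and let $E$ be a non-empty closed proper subset of $\R^{n-1}$. There is a locally Lipschitz mapping $f \colon \R^n \to \R^n$ of finite distortion with the following properties.
	\begin{itemize}
		\item $K_O \in L^p_\loc(\R^n)$ for all $p < n-1$, and $K_I \in L^s_\loc(\R^n)$ for all $s < 1$.
		\item $S_f = f^{-1}\{0\} = E \times \R$.
	\end{itemize}
\end{customthm}

We write points of $\R^n$ as $(z,t) \in \R^{n-1} \times \R$, and set $\cO = \R^{n-1} \setminus E$ and $d(z) = \min(1, \dist(z, E))$. Positive constants $c, C$ depend only on $n$, with further dependence shown by subscripts.

\subsection{A triangulation}

Let $c_0 = 1/(100n)$. Let $\cQ$ be the family of maximal closed dyadic cubes $Q \subset \R^{n-1}$ whose side length $\ell = \ell(Q)$ satisfies $\ell \le c_0 \min_Q d^2$. These cubes form a locally finite tiling of $\cO$. Since $d$ is $1$-Lipschitz and the parent of $Q$ fails the condition, we have
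\begin{equation}\label{eq:mesh}
	c_0 d^2/3 < \ell(Q) \le c_0 d^2 \quad \text{on } Q.
\end{equation}
In particular, the side lengths of touching cubes differ by a factor of at most $2$.

The cubes $Q \times I$, with $Q \in \cQ$ and $I$ a dyadic interval of length $\ell(Q)$, tile $\cO \times \R$. Call a face of such a cube, of any dimension, a \emph{cell} if it contains no smaller face of the same dimension of a cube of the tiling. As the cubes are dyadic, each point lies in the relative interior of exactly one cell, which is a face of a smallest cube containing the point. Moreover, the relative boundary of a cell is a union of cells.

Hence $\cO \times \R$ is triangulated by the simplices spanned by the centers of chains of cells $F_0 \subset \dots \subset F_n$, $\dim F_j = j$. We give the center of a $j$-dimensional cell the label $j$. Each $n$-simplex $\sigma$ lies in some $Q \times I$ and has its vertices in $(\ell(Q)/4) \Z^n$. So only finitely many shapes occur, and $\sigma$ contains a ball of radius $c\ell(Q)$.

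Divide each $Q \in \cQ$ into $L^{n-1}$ equal subcubes. Let $Z_Q$ be the set of their centers, and let $\rho = \rho_Q = \ell(Q)/(2L)$. We fix $L = L(n)$ so large that each $n$-simplex $\sigma \subset Q \times \R$ contains a ball $\B^n(P_\sigma, 2\rho)$ with $P_\sigma \in Z_Q \times \R$. No simplex crosses the hyperplane $t = 0$, so $P_\sigma$ has distance at least $2\rho$ from it. Consequently, the set
\[
	\Gamma = \bigcup_{Q \in \cQ} \{ (z,t) \in Q \times \R : \dist(z, Z_Q) \ge \rho_Q/4 \text{ or } \abs{t} \le \rho_Q \}
\]
does not meet any of the balls $\B^n(P_\sigma, \rho/4)$.

\subsection{A decaying map with poles}

Fix an $n$-simplex $\Delta \subset \R^n$ with barycenter $0$ and with vertices labeled $0, \dots, n$. Let $\mu$ be its Minkowski functional. The inversion $\iota(y) = y/\mu(y)^2$ fixes $\partial \Delta$ pointwise, reverses orientation, and is locally bilipschitz in $\R^n \setminus \{0\}$.

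For each $n$-simplex $\sigma$, let $b_\sigma \colon \sigma \to \Delta$ be the homeomorphism which preserves the labels of the vertices, sends $P_\sigma$ to $0$, and is affine on the cone from $P_\sigma$ over each facet. It distorts distances by a factor $\approx 1/\ell$. On $\sigma$, we define $a = b_\sigma$ if $b_\sigma$ preserves orientation, and $a = \iota \circ b_\sigma$ otherwise. These definitions agree on common faces, and give a map $a$ which is locally Lipschitz in $\cO \times \R$ away from the points $P_\sigma$. On $\Gamma \cap (Q \times \R)$ we have $\abs{a} \approx 1$, and a.e.\ in this set $J_a > 0$ and all singular values of $Da$ are $\approx 1/\ell$.

We then let $g(z,t) = e^{-\gamma/d(z)} a(z,t)$, where $\gamma > 0$. We have
\[
	Dg = e^{-\gamma/d} \bigl( Da + \gamma d^{-2} \, a \otimes \nabla d \bigr).
\]
By \eqref{eq:mesh}, the last term has norm at most $C\gamma/\ell$ on $\Gamma$. We fix $\gamma = \gamma(n)$ so small that this is at most half of the least singular value of $Da$. Since \eqref{eq:mesh} also gives $1/d \ge c \ell^{-1/2}$, we obtain on $\Gamma \cap (Q \times \R)$ that $0 < \abs{g} \le C \exp(-c\ell^{-1/2})$, and a.e.\ in this set
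\begin{equation}\label{eq:g}
	J_g > 0, \qquad K_O(\cdot, g) \le C, \qquad \abs{Dg} \le C \ell^{-1} \exp(-c \ell^{-1/2}).
\end{equation}

\subsection{Removing the poles}

Next, we define an embedding $\phi \colon \cO \times \R \to \Gamma$. It is the identity outside the disjoint tubes $\B^{n-1}(\zeta, \rho_Q) \times \R$, where $Q \in \cQ$ and $\zeta \in Z_Q$. In such a tube, write $z = \zeta + \rho r \omega$ with $0 \le r < 1$ and $\abs{\omega} = 1$. Let $\theta = \exp(-\ell^{-1/4})$, and put
\[
	R(r) = \frac12 + \frac{1}{2\log(e/r)} \quad \text{for } \theta \le r \le 1,
	\qquad
	R(r) = \frac{R(\theta)}{\theta} r \quad \text{for } 0 \le r \le \theta.
\]
Let $\chi(r)$ be continuous, equal to $1$ on $[0, \theta/2]$, affine on $[\theta/2, \theta]$, and equal to $0$ on $[\theta, 1]$. We set
\[
	\phi(z,t) = \Bigl( \zeta + \rho R(r) \omega, \ (1 - \chi(r)) t + \chi(r) \frac{\rho}{2} \arctan t \Bigr).
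\]
Thus $\phi$ inflates a very thin core to about half the width of the tube, and compresses the middle of the core into a gap between two points $P_\sigma$.

The map $\phi$ is locally bilipschitz, preserves orientation, and takes each $Q \times \R$ into itself. Its image lies in $\Gamma$. Indeed, if $r \ge \theta/2$ then $R(r) \ge 1/4$, and if $r \le \theta/2$ then the last coordinate of $\phi$ has absolute value at most $\pi\rho/4 < \rho$.

For $\theta < r < 1$, the singular values of $D\phi$ are $1$, $R'(r) = (2r \log^2(e/r))^{-1}$, and $R(r)/r$ with multiplicity $n-2$. Hence
\begin{equation}\label{eq:shell}
	\abs{D\phi} \le r^{-1}, \qquad K_O(\cdot, \phi) \le C r^{-1} \log^2(e/r).
\end{equation}
For $r < \theta$ and $\abs{t} \le T$, the first component of $\phi$ is a dilation in $z$ by a factor between $1/(2\theta)$ and $1/\theta$. The last component has gradient at most $C_T/(\theta\rho)$, and its $t$-derivative is at least $\rho/(2 + 2T^2)$. Hence $J_\phi \ge c_T \theta^{1-n} \rho$, and
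\begin{equation}\label{eq:core}
	\abs{D\phi} \le C_T \theta^{-1} \rho^{-1}, \qquad K_O(\cdot, \phi) \le C_T \theta^{-1} \rho^{-n-1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:cylinder}]
	Let $f = g \circ \phi$ on $\cO \times \R$, and $f = 0$ on $E \times \R$. On $Q \times \R$ we have $0 < \abs{f} \le C \exp(-c\ell^{-1/2}) \le C d$. Thus $f$ is continuous and $f^{-1}\{0\} = E \times \R$.

	The map $f$ is locally Lipschitz in $\cO \times \R$, and the chain rule holds a.e.\ since $\phi$ is locally bilipschitz. By \eqref{eq:g}, \eqref{eq:shell} and \eqref{eq:core}, a.e.\ in $Q \times [-T,T]$ we have
	\[
		\abs{Df} \le C_T \ell^{-2} \exp\bigl(\ell^{-1/4} - c\ell^{-1/2}\bigr) \le C_T.
	\]
	As $f$ is continuous and vanishes outside $\cO \times \R$, it is Lipschitz in every slab $\abs{t} < T$. Moreover, $Df = 0$ a.e.\ in $E \times \R$, while $J_f > 0$ and $K_O(\cdot, f) \le C K_O(\cdot, \phi)$ a.e.\ in $\cO \times \R$. In particular, $f$ has finite distortion.

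	Let $0 < p < n-1$. Integrating \eqref{eq:shell} and \eqref{eq:core} over the $L^{n-1}$ tubes above $Q$, we get
	\[
		\int_{Q \times [-T,T]} K_O(\cdot, f)^p
		\le C_{p,T} \abs{Q} \Bigl( 1 + \int_0^1 r^{n-2-p} \log^{2p}\frac{e}{r} \, dr + \theta^{n-1-p} \rho^{-(n+1)p} \Bigr).
	\]
	The integral in $r$ converges. The last term is bounded independently of $Q$, because $\theta = \exp(-\ell^{-1/4})$ and $\rho \approx \ell$. Summing over the cubes that meet a given bounded set, we conclude that $K_O \in L^p_\loc(\R^n)$. The claim on $K_I$ follows from \eqref{eq:comparison}.

	Finally, no point of $E \times \R$ is isolated in the fiber $f^{-1}\{0\}$. In $\cO \times \R$ the distortion is locally bounded and $J_f > 0$ a.e., so $f$ is discrete and open there by Reshetnyak's theorem. Hence $S_f = E \times \R$.
\end{proof}

\end{document}
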